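\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{fact}[equation]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wSL}{\widetilde{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ff}[1]{^{\underline{#1}}}

\begin{document}

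\title[Heisenberg ultrahyperbolic operators of all ranks and orders]
{$K$-type formulas and composition lengths for Heisenberg ultrahyperbolic operators of all ranks and orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $K$-type formula of the kernel of every intertwining differential operator between line bundles over the Heisenberg flag manifold of $SL(m,\R)$, $m\geq3$, and between principal series of $\wSL(3,\R)$. These operators include the Heisenberg ultrahyperbolic operator and its analogues of every even order. Kubo and {\O}rsted settled the case of $m=3$ and order two. For $m\geq4$ we also compute the length of each kernel as a $GL(m,\R)$-module, and so decide when it is irreducible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The kernel of an intertwining differential operator on a flag manifold $G/P$ is a representation of $G$, often a small one. A first step in understanding it is to decompose it under a maximal compact subgroup $K$. Kubo and {\O}rsted \cite{KO25} did this for Kable's Heisenberg ultrahyperbolic operator $\square_s$ on $\wSL(3,\R)$, by solving a second order ordinary differential equation on each $K$-type.

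This paper has three goals: to remove the restrictions on rank and order from their theorem, to treat the remaining intertwining differential operators for $\wSL(3,\R)$, and to find the lengths of the solution spaces. Throughout, $\N=\{0,1,2,\dots\}$ and $\equiv$ means congruence modulo $2$.

\subsection{The operators $\square^{(k)}_s$}
Let $m\geq3$, $G=SL(m,\R)$ and $K=SO(m)$. Let $P$ be the upper triangular parabolic subgroup with blocks $(1,m-2,1)$. For $x,y\in\R^m$ put
\[
Q=x\cdot y,\qquad \Delta=\sum_i\partial_{x_i}\partial_{y_i},\qquad
\Xi=\{(x,y):x\neq0,\ y\neq0,\ Q=0\}.
\]
The group $GL(m,\R)$ acts by $(x,y)\mapsto(gx,{}^tg^{-1}y)$ and preserves $Q$ and $\Delta$. For $a,b\in\C$ and $\eps\in\{0,1\}^2=(\Z/2\Z)^2$, let $I(a,b;\eps)$ be the space of $K$-finite smooth functions on $\Xi$ with
\[
f(t_1x,t_2y)=|t_1|^a|t_2|^b\sgn(t_1)^{\eps_1}\sgn(t_2)^{\eps_2}f(x,y).
\]
These are the representations induced from the characters of $P$. Given an integer $k\geq1$ and $s\in\C$, we always set
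\begin{equation}\label{eq:ab}
a=\tfrac12(k+1-m-s),\qquad b=\tfrac12(k+1-m+s).
\end{equation}
Then $\Delta^k$ descends to an intertwining operator of order $2k$,
\[
\square^{(k)}_s\colon I(a,b;\eps)\longrightarrow I(a-k,b-k;\eps+(k,k)),
\]
whose kernel we denote by $\cS(a,b;\eps)$. The operator $\square^{(1)}_s$ is the Heisenberg ultrahyperbolic operator. For $m\geq4$ there are no other non-scalar intertwining differential operators between these representations, and the universal cover of $G$ gives no new bundles (Proposition \ref{prop:class}).

\begin{prob}\label{prob}
Find the $K$-type formula of $\cS(a,b;\eps)$ for all $m,k,s,\eps$. For $m=3$, do the same for every intertwining differential operator between principal series of $\wSL(3,\R)$.
\end{prob}

\subsection{$K$-type formulas}
Let $\lambda=(\lambda_1,\lambda_2)$ run over the pairs of integers with $\lambda_1\geq\lambda_2\geq0$, where $\lambda_2\leq1$ if $m=3$. Let $V_\lambda$ be the irreducible representation of $O(m)$ with diagram $\lambda$. Its restriction to $K$ has highest weight $\lambda$ for $m\geq5$, has highest weights $(\lambda_1,\pm\lambda_2)$ for $m=4$, and has spin $\lambda_1$ for $m=3$. Put
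\begin{align*}
C_\lambda(\eps)&=\{(p,q)\in\Z^2:p+q=\lambda_1+\lambda_2,\ p,q\geq\lambda_2,\ p\equiv\eps_1,\ q\equiv\eps_2\},\\
N_\lambda(a,b;\eps)&=\#\{(p,q)\in C_\lambda(\eps):a-p\in2\N\text{ or }b-q\in2\N\}.
\end{align*}
We call $\eps$ \emph{resonant} if $\eps_1+\eps_2\equiv k-1$.

\begin{thm}\label{thm:main}
Let $m\geq3$, $k\geq1$ and $s\in\C$. The $O(m)$-types of $\cS(a,b;\eps)$ are among the $V_\lambda$, with the following multiplicities.
\begin{enumerate}
\item If $\eps$ is resonant, then for every $s$ the multiplicity of $V_\lambda$ is
\[
\#\{(p,q)\in C_\lambda(\eps):p<\lambda_2+k\}.
\]
\item If $\eps$ is not resonant, the multiplicity is
\[
N_\lambda(a,b;\eps)-N_\lambda(a-k,b-k;\eps+(k,k)).
\]
In this case $\cS(a,b;\eps)\neq0$ if and only if $a\in\eps_1+2\N$ or $b\in\eps_2+2\N$. Every solution is the sum of a solution polynomial in $x$ and a solution polynomial in $y$.
\end{enumerate}
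\end{thm}

Evaluating these counts at $k=1$ gives the following.

\begin{cor}\label{cor:k1}
Let $k=1$. If $\eps_1=\eps_2$, then
\[
\cS(a,b;\eps)\simeq\bigoplus_{\lambda_1\equiv\lambda_2\equiv\eps_1}V_\lambda\qquad\text{for all }s\in\C.
\]
If $\eps_1\neq\eps_2$, then $\cS(a,b;\eps)=0$ unless $c:=a\in\eps_1+2\N$ or $c:=b\in\eps_2+2\N$. In that case it is the multiplicity-free sum of the $V_\lambda$ with $\lambda_2\leq c<\lambda_1$, $\lambda_2\equiv c$ and $\lambda_1\equiv c+1$.
\end{cor}

\subsection{The group $\wSL(3,\R)$}
For $m=3$ the subgroup $P$ is minimal, and in the double cover its factor $M$ is the quaternion group. The irreducible representations $\sigma$ of $M$ are the four characters $\eps$ and a two-dimensional representation $\HH$. Let $I(a,b;\sigma)$ be the corresponding principal series, and put $X=E_{21}$, $Y=E_{32}$. The non-scalar intertwining differential operators on $I(a,b;\sigma)$ form five families (Section \ref{sec:SL3}):
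\[
X^p,\qquad Y^q,\qquad Y^kX^p,\qquad X^kY^q,\qquad \square_s^{(k)}.
\]
Here $p=a+1$, $q=b+1$ and $k=a+b+2$, and an operator exists when the letters among $p,q,k$ that occur in it are positive integers. Put
\begin{equation}\label{eq:Sk}
S_k(z)=\prod_{l=0}^{k-1}(z+k-1-2l),
\end{equation}
and for $j\in\N$ and $e,e'\in\Z/2\Z$ put
\begin{align*}
\Sigma_j(e,e')&=\{\mu\in\{0,\dots,j\}:\mu\equiv e,\text{ and }\mu\neq0\text{ unless }j\equiv e'\},\\
n_j(p;e,e')&=\#\{\mu\in\Sigma_j(e,e'):S_p(\mu)=0\}.
\end{align*}
We write $(j)$ for the representation of $Spin(3)$ of dimension $2j+1$.

\begin{thm}\label{thm:SL3}
\begin{enumerate}
\item Let $\sigma=\HH$. The first four families are injective. The operator $\square^{(k)}_s$ has non-zero kernel if and only if $s\in k+1+2\Z$. In that case $(j)$, $j\in\frac12+\N$, occurs in the kernel with multiplicity
\[
\#\{\mu\in a-2\N:|\mu|\leq j\}-\#\{\mu\in a-k-2\N:|\mu|\leq j\}.
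\]
\item Let $\sigma=\eps$ and $j\in\N$. The multiplicity of $(j)$ in the kernel of $X^p$ is $n_j(p;\eps_1,\eps_2)$. In the kernel of $Y^kX^p$ it is
\[
n_j(p;\eps_1,\eps_2)+\max\{0,\ n_j(k;\eps_2+p,\eps_1)-n_j(p;\eps_1,\eps_2+p)\}.
\]
For $Y^q$ and $X^kY^q$, interchange $(p,\eps_1)$ and $(q,\eps_2)$. For $\square^{(k)}_s$, Theorem \ref{thm:main} applies.
\end{enumerate}
\end{thm}

Theorems \ref{thm:main} and \ref{thm:SL3} solve Problem \ref{prob}. For $m=3$ and $k=1$, Corollary \ref{cor:k1} and Theorem \ref{thm:SL3}(1) together are the main theorem of \cite{KO25}, where $+,-$ correspond to our $0,1$.

\subsection{Composition factors}
Put $A=1$ if $a\in\eps_1+2\N$, or if $\eps$ is resonant and $a\in k+\N$. Put $A=0$ otherwise. Define $B$ in the same way from $b$ and $\eps_2$.

\begin{thm}\label{thm:length}
Let $m\geq4$. As a $(\mathfrak{gl}(m,\C),O(m))$-module, $\cS(a,b;\eps)$ has length
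\[
\begin{cases}(1+A)(1+B)&\text{if $\eps$ is resonant},\\ (1+A)(1+B)-1&\text{otherwise.}\end{cases}
\]
For $m\geq5$ its length under $SL(m,\R)$ is the same.
\end{thm}

In the resonant case the composition factors are those of a representation induced from a vector bundle of rank $k$ over the Grassmannian of $2$-planes (Proposition \ref{prop:Gr}). We do not classify the unitarizable factors.

\subsection{Earlier work}
Kable \cite{Kable} introduced $\square^{(1)}_s$ and computed the dimensions of its spaces of $K$-type solutions for $SL(m,\R)$, without separating the characters $\eps$. For $\wSL(3,\R)$, the infinitesimal characters $\rho$ and $\rho/2$ were studied in \cite{KO19}, and the case $k=1$, $\sigma=\HH$ is also due to Tamori \cite{Tamori}. Operators of higher order appear in \cite{MFF,KS}. Kubo and P\'erez-Vald\'es \cite{KPV} give explicit formulas for all five families on $SL(3,\R)/P$.

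Recently van Haastrecht \cite{vH} studied the reducibility and the complementary series of $I(a,b;\eps)$. He identifies the solutions for $k=1$ as subrepresentations and gives a criterion for their unitarizability. Corollary \ref{cor:k1} therefore overlaps with \cite{Kable,vH}, and we claim no priority for it. What is new here is the treatment of all orders at every value of $s$, the genuine representations for $k\geq2$, and the length formula.

In the coordinates of \cite{vH}, the parameters \eqref{eq:ab} form the line $\nu_1=m-1-k$. For even $k$ and $\eps_1\neq\eps_2$, Theorem \ref{thm:main}(1) shows that $I(a,b;\eps)$ is reducible along this whole line. These lines seem to be missing from the list in \cite[Thm.~1.1]{vH}.

\subsection{Method and organization}
We use the ambient construction of \cite{GJMS,GG} in place of ordinary differential equations. The recipe has three steps.
\begin{itemize}
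\item Step A (Section \ref{sec:cone}): express $\square^{(k)}_s$ on a multiplicity space through $S_k(J)$, where $J$ is a tridiagonal matrix independent of $s$.
\item Step B (Section \ref{sec:blocks}): show that the only effect of $s$ is to delete blocks of $S_k(J)$.
\item Step C (Section \ref{sec:blocks}): compute the ranks of the remaining blocks. The key input is the palindromic property of Cayley continuants observed in \cite{KO25}.
\end{itemize}
Section \ref{sec:SL3} treats $\wSL(3,\R)$, and Section \ref{sec:length} proves Theorem \ref{thm:length}. The appendix records the much easier answer for $SU(m_1,m_2)$, the other real forms with a Heisenberg parabolic subgroup.

\section{The operator $\square^{(k)}_s$ on a $K$-type}\label{sec:cone}

In this section we construct the operators and carry out Step A. The result is Proposition \ref{prop:matrix}.

\subsection{Construction and classification}
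If $g$ is homogeneous of total degree $n$ in $(x,y)$, then
\begin{equation}\label{eq:comm}
\Delta(Q^jg)=Q^j\Delta g+j(m+n+j-1)Q^{j-1}g.
\end{equation}
Iterating the case $j=1$ gives
\[
\Delta^k(Qg)=Q\Delta^kg+k(m+n-k+1)\Delta^{k-1}g.
\]
Each $f\in I(a,b;\eps)$ has an extension $\tilde f$ near $\Xi$ with the same homogeneity, for example $f(x,y-Qx/|x|^2)$. Two such extensions differ by $Qg$, where $g$ has degree $a+b-2=k-1-m$. Hence $\square^{(k)}_sf:=\Delta^k\tilde f|_\Xi$ is well defined and intertwines $GL(m,\R)$. Proposition \ref{prop:matrix} will show that it is non-zero.

The map $f\mapsto F$, $F(g)=f(ge_1,{}^tg^{-1}e_m)$, identifies $I(a,b;\eps)$ with an induced representation. Up to sign its infinitesimal character is
\begin{equation}\label{eq:inf}
\left(a+\tfrac{m-1}2,\ \tfrac{m-3}2,\ \tfrac{m-5}2,\dots,-\tfrac{m-3}2,\ -b-\tfrac{m-1}2\right).
\end{equation}

\begin{prop}\label{prop:class}
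Let $m\geq4$. Every non-scalar intertwining differential operator $I(a,b;\eps)\to I(a',b';\eps')$ is a multiple of some $\square^{(k)}_s$. Every finite-dimensional representation of the preimage of $P$ in $\wSL(m,\R)$ factors through $P$.
\end{prop}

\begin{proof}
By the duality theorem \cite[Thm.~2.9]{KP}, such an operator comes from a singular vector in a scalar generalized Verma module on which the Levi subgroup acts by a character. As a module for the Levi subgroup, $\cU(\bar{\mathfrak n})$ is the symmetric algebra of $\C^{m-2}\oplus(\C^{m-2})^*\oplus\C$. Its $SL(m-2)$-invariants are generated by the pairing and the central variable, and both transform like the lowest root vector. So $(a',b';\eps')=(a-k,b-k;\eps+(k,k))$ for some $k\geq1$. Comparing Casimir eigenvalues by \eqref{eq:inf} gives $a+b=k+1-m$. A space of homomorphisms between scalar generalized Verma modules has dimension at most one \cite{Lep}. This proves the first claim.

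The map $\pi_1(SO(m-2))\to\pi_1(SO(m))$ is onto. So the kernel of the covering lies in the connected subgroup with Lie algebra $\mathfrak{sl}(m-2,\R)$. All finite-dimensional representations of that subgroup factor through $SL(m-2,\R)$.
\end{proof}

\subsection{Stiefel harmonics}
Let $\mathcal H$ be the space of polynomials annihilated by $\Delta$ and by the Laplacians in $x$ and in $y$. The group $O(m)\times GL(2)$ acts on it. The operators $E_+=x\cdot\partial_y$ and $E_-=y\cdot\partial_x$ belong to the action of $\mathfrak{gl}(2)$.

\begin{fact}[\cite{Gel,KV}]\label{fact:St}
We have $\mathcal H=\bigoplus_\lambda V_\lambda\otimes F_\lambda$, where $F_\lambda$ is the irreducible $GL(2)$-module of highest weight $\lambda$. Restriction maps $\mathcal H$ bijectively onto the $K$-finite functions on the Stiefel manifold $\{(x,y)\in\Xi:|x|^2=|y|^2=2\}$.
\end{fact}

For $m=3$, restriction is onto because $\mathcal H$ generates all polynomials over the invariants. It is injective because both sides contain spin $l$ exactly $2l+1$ times.

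Put $d=\lambda_1-\lambda_2$. The module $F_\lambda$ has a basis $h_p$, $\lambda_2\leq p\leq\lambda_1$, where $h_p$ has bidegree $(p,q)$ with $q=\lambda_1+\lambda_2-p$, and
\[
E_+h_p=(\lambda_1-p)h_{p+1},\qquad E_-h_p=(p-\lambda_2)h_{p-1}.
\]
Let $J=E_++E_-$ on $F_\lambda$. Its eigenvalues are $d,d-2,\dots,-d$. Set
\[
r_1=\tfrac12|x|^2,\qquad r_2=\tfrac12|y|^2,\qquad \alpha_p=\tfrac12(a-p),\qquad\beta_p=\tfrac12(b-q).
\]
By Fact \ref{fact:St}, the multiplicity space of $V_\lambda$ in $I(a,b;\eps)$ has the basis
\begin{equation}\label{eq:basis}
r_1^{\alpha_p}r_2^{\beta_p}h_p,\qquad (p,q)\in C_\lambda(\eps).
\end{equation}

\subsection{The matrix of $\square^{(k)}_s$}
Write $\gamma\ff t=\gamma(\gamma-1)\cdots(\gamma-t+1)$.

\begin{prop}\label{prop:matrix}
Let $T=S_k(J)$. In the bases \eqref{eq:basis} of source and target, $\square^{(k)}_s$ has the matrix $L$ with entries
\begin{equation}\label{eq:L}
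L_{p'p}=\alpha_p\ff t\,\beta_p\ff{k-t}\,T_{p'p}\qquad\text{for }p'=p+2t-k,\ 0\leq t\leq k.
\end{equation}
All other entries are zero.
\end{prop}

\begin{proof}
On tensors $\phi(r_1,r_2)\otimes h$ with $h\in\mathcal H$, define the commuting operators
\[
Z=\partial_{r_1}E_++\partial_{r_2}E_-,\qquad W=\partial_{r_1}\partial_{r_2}.
\]
For the associated functions, the product rule gives $\Delta g=Zg+QWg$. Define
\[
P_0=1,\qquad P_1=Z,\qquad P_{j+1}=ZP_j-j(k-j)WP_{j-1},
\]
and $c_j=\prod_{i=1}^ji(i-k)$. Let $g$ be one of the tensors \eqref{eq:basis}, and choose the extension
\[
\tilde f=\sum_{j=0}^{k-1}c_j^{-1}Q^jP_jg.
\]
The function $P_jg$ has degree $k+1-m-2j$. By \eqref{eq:comm}, for $j\leq k-2$ the coefficient of $Q^j$ in $\Delta\tilde f$ is
\[
c_j^{-1}\bigl(-P_{j+1}+ZP_j-j(k-j)WP_{j-1}\bigr)g=0.
\]
What remains is $\Delta\tilde f=c_{k-1}^{-1}Q^{k-1}g'$, where $g'=P_kg+QWP_{k-1}g$ has degree $1-k-m$. Applying \eqref{eq:comm} another $k-1$ times gives $\Delta^{k-1}(Q^{k-1}g')=c_{k-1}g'$ on $\Xi$. Thus $\square^{(k)}_sg=P_kg$.

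The recurrence shows that $P_k(z,1)$ is the Sylvester determinant of size $k$, which equals $S_k(z)$ (see \cite{KO25}). Writing $S_k(z)=\sum_i s_iz^{k-2i}$, we therefore have $P_k=\sum_is_iZ^{k-2i}W^i$. Expand $Z^{k-2i}W^i$ into words in $E_\pm$. A word that moves $h_p$ to $h_{p+2t-k}$ has $t-i$ letters $E_+$ and $k-t-i$ letters $E_-$. It therefore carries the factor $\partial_{r_1}^t\partial_{r_2}^{k-t}$, whatever $i$ is. This proves \eqref{eq:L}.
\end{proof}

\section{Truncations of $S_k(J)$ and Cayley continuants}\label{sec:blocks}

We now carry out Steps B and C and prove Theorem \ref{thm:main}. Step B is stated in enough generality to be used again in Section \ref{sec:SL3}.

\subsection{Block decomposition}
Let $\cI=\{p_0,p_0+1,\dots,p_0+d\}\subset\R$. Let $J$ be a matrix indexed by $\cI$ with $J_{p'p}\neq0$ exactly when $|p'-p|=1$, and let $T=S_k(J)$. Then $T_{p'p}=0$ unless $p'=p+2t-k$ with $0\leq t\leq k$. Moreover $T_{p'p}\neq0$ when $p'=p\pm k$.

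Fix a coset of $2\Z$ in $p_0+\Z$. Let $C$ be its intersection with $\cI$, and let $C'$ be the intersection with $\cI$ of its translate by $k$. For $a,c\in\C$ put
\[
\alpha_p=\tfrac{a-p}2,\qquad\beta_p=\tfrac{p-c}2,\qquad
\alpha'_{p'}=\tfrac{a-k-p'}2,\qquad\beta'_{p'}=\tfrac{p'-c-k}2.
\]
Define a matrix $L$ with rows $C'$ and columns $C$ by \eqref{eq:L}. Let
\[
C_x=\{p\in C:\alpha_p\in\N\},\qquad C_y=\{p\in C:\beta_p\in\N\},\qquad C_+=C_x\cup C_y,
\]
and define $C'_x,C'_y,C'_+$ in the same way from $\alpha',\beta'$. We write $T[R_1,R_2]$ for the submatrix with rows $R_1$ and columns $R_2$.

\begin{lem}\label{lem:block}
Assume that $C'_+=\emptyset$, or $C_y=C'_y=\emptyset$, or $C_x=C'_x=\emptyset$. Then the rows $C'_+$ of $T$ are supported in $C_+$, and
\begin{equation}\label{eq:block}
\dim\ker L=\dim\ker T[C'_+,C_+]+\dim\{w\in\ker T:\operatorname{supp}w\subset C\setminus C_+\}.
\end{equation}
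If $T$ is invertible, then $\dim\ker L=|C_+|-|C'_+|$, and $\ker L$ is spanned by vectors supported in $C_x$ or in $C_y$.
\end{lem}

\begin{proof}
Choose a function $\omega\colon\C\to\C^\times$ with $\omega(\gamma)=\gamma\,\omega(\gamma-1)$ for all $\gamma\neq0$. Then $\gamma\ff t=0$ if $\gamma\in\N$ and $\gamma-t\notin\N$. In all other cases $\gamma\ff t=\omega(\gamma)/\omega(\gamma-t)$.

For $p'=p+2t-k$ we have $\alpha'_{p'}=\alpha_p-t$ and $\beta'_{p'}=\beta_p-(k-t)$. So the rows $C'_x$ of $T$ are supported in $C_x$, and likewise for $y$. Moreover, after rescaling rows and columns, $L$ is obtained from $T[C',C]$ by replacing with zero the entries for which
\[
p\in C_x,\ p'\notin C'_x\qquad\text{or}\qquad p\in C_y,\ p'\notin C'_y.
\]
Under our assumption the result is the direct sum of $T[C'_+,C_+]$ and $T[C'\setminus C'_+,C\setminus C_+]$. Since $T[C'_+,C\setminus C_+]=0$, this gives \eqref{eq:block}.

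If $T$ is invertible, the second term vanishes and the rows of $T[C'_+,C_+]$ are linearly independent. For the last claim, note that if $C_x$ and $C_y$ are both non-empty, then $T[C'_+,C_+]$ has no rows.
\end{proof}

\subsection{An interpolation lemma}
Return to $J=E_++E_-$ on $F_\lambda$. Identifying $h_{\lambda_2+i}$ with $z^i$, we have $J=(1-z^2)\partial_z+d\cdot z$. For $l=d,d-2,\dots,-d$, an eigenvector with eigenvalue $l$ is
\[
w_l=(1+z)^{(d+l)/2}(1-z)^{(d-l)/2}=\sum_{i=0}^d\Cay_i(l;d)\frac{z^i}{i!}.
\]
The Cayley continuant $\Cay_i(l;d)$ is a monic real polynomial of degree $i$ in $l$. The palindromic property of \cite{KO25} is the identity
\[
z^dw_l(1/z)=(-1)^{(d-l)/2}w_l(z).
\]

\begin{lem}\label{lem:interp}
Suppose that $d\in k-1+2\N$, and let $\cN=\ker S_k(J)$. If $u,v\in\N$ and $u+v=k$, then the first $u$ and the last $v$ coordinates together form a basis of $\cN^*$.
\end{lem}

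\begin{proof}
The space $\cN$ has the basis $w_{l_r}$, where $l_r=k-1-2r$ and $0\leq r<k$. Suppose that there is a non-trivial linear relation among the $k$ coordinates. We may take it to be real. By the palindromic property it reads
\[
R_1(l_r)=(-1)^rR_2(l_r)\qquad(0\leq r<k),
\]
for real polynomials $R_1,R_2$, not both zero, with $\deg R_1<u$ and $\deg R_2<v$. The product $R_1R_2$ has degree at most $k-2$, so its $(k-1)$st finite difference vanishes:
\[
0=\sum_r(-1)^r\binom{k-1}rR_1(l_r)R_2(l_r)=\sum_r\binom{k-1}rR_2(l_r)^2.
\]
Hence $R_2$ and $R_1$ both vanish at $k$ points. Both are then zero, a contradiction.
\end{proof}

\subsection{The classification of $K$-types}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $d\equiv\eps_1+\eps_2$, since otherwise $V_\lambda$ does not occur and both formulas give zero. Apply Lemma \ref{lem:block} with $\cI=\{\lambda_2,\dots,\lambda_1\}$, the coset $\eps_1+2\Z$, and $c=\lambda_1+\lambda_2-b$. Its assumption holds. Indeed, if $C'_x\neq\emptyset$, then $a\in k+\N$, so $b\leq1-m$ and $C_y=C'_y=\emptyset$. The same holds with $x$ and $y$ interchanged.

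(2) Here $d\equiv k$, so no eigenvalue of $J$ is a root of $S_k$, and $T$ is invertible. The multiplicity is $|C_+|-|C'_+|$, which is the stated number. The basis vectors \eqref{eq:basis} with $p\in C_x$ are polynomial in $x$, and those with $p\in C_y$ are polynomial in $y$.

If $a\notin\eps_1+2\N$ and $b\notin\eps_2+2\N$, then $C_+$ is always empty. If $a\in\eps_1+2\N$, take $\lambda_2=\eps_1$ and $\lambda_1$ large. Then $|C_x|>|C'_x|$, and $C'_y=\emptyset$ because $b<k$. So the kernel is non-zero. The case of $b$ is symmetric.

(1) Here $d\equiv k-1$. Put $C_1=\{p\in C:p<\lambda_2+k\}$. We must show that $\dim\ker L=|C_1|$. If $d\leq k-1$, then $T=0$ and $C_1=C$, so this is clear. Let $d>k-1$. The space $\cN=\ker T$ splits according to the parity of the index. Let $\cN_C$ be the part supported in $C$. Lemma \ref{lem:interp} with $u=k$ shows that restriction to $C_1$ is a bijection from $\cN_C$ to $\C^{C_1}$.

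\emph{Case 1: $C'_+=\emptyset$.} We claim that $C_+$ lies among the first $u$ and the last $v$ indices, for some $u+v=k$. If $p\in C_x$ and $p\geq\lambda_2+k$, then $p-k\in C'_x$, which is impossible. So $C_x$ lies among the first $k$ indices, and similarly $C_y$ lies among the last $k$. This proves the claim if one of them is empty. If neither is empty, then $a,b\in\N$. Now $C_x$ lies among the first $a+1$ indices and $C_y$ among the last $b+1$. Since $a+b+2=k+3-m\leq k$, the claim follows.

By Lemma \ref{lem:interp}, the coordinates in $C_+$ are independent on $\cN_C$. The two terms of \eqref{eq:block} are therefore $|C_+|$ and $|C_1|-|C_+|$.

\emph{Case 2: $C'_x\neq\emptyset$.} Now $C_+=C_x\supset C_1$, so the second term of \eqref{eq:block} is zero. Restriction to $C_x$ embeds $\cN_C$ in $\ker T[C'_x,C_x]$, so the first term is at least $|C_1|$. For $p\in C_x\setminus C_1$, the row $p-k$ lies in $C'_x$. Since $T_{p-k,p}\neq0$, it determines the $p$th coordinate of a kernel vector from the earlier ones. So the first term is at most $|C_1|$.

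\emph{Case 3: $C'_y\neq\emptyset$.} Interchange $x$ and $y$ in Case 2. This again gives $\dim\ker L=\dim\cN_C$.
\end{proof}

\section{Specialization to $\wSL(3,\R)$}\label{sec:SL3}

Genuine representations do not live on $\Xi$, so in this section we work with the compact models of \cite{KO19,KO25}. They lead to the same matrix \eqref{eq:L}.

\subsection{Compact models}
The space $I(a,b;\sigma)$ consists of the $K$-finite functions $F$ from $\wSL(3,\R)$ to $\sigma$ that are right $M$-equivariant and are, under right differentiation, highest weight vectors of weight $\Lambda=a\varpi_1+b\varpi_2$. The character $\eps$ sends $\operatorname{diag}(t_1,t_2,t_3)$ to $t_1^{\eps_1}t_3^{\eps_2}$.

Let $v$ generate the Verma module of highest weight $\Lambda$. By the duality theorem and Schur's lemma, the intertwining differential operators are, up to an isomorphism of the target, the right derivatives by those $u\in\cU(\bar{\mathfrak n})$ for which $uv$ is singular. By the theorems of Verma and Bernstein--Gelfand--Gelfand \cite[Chs.~4, 5]{Hum}, such a $u$ is unique up to a scalar in each weight, and the possible weights are those of the five families listed in the introduction. See also \cite{KPV}. The fifth family has weight $\Lambda-k(\varpi_1+\varpi_2)$, and we denote it by $\square^{(k)}_s$ for every $\sigma$.

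There is a unique $u^\flat\in\cU(\fk)$ with $u^\flat v=uv$, and $u$ acts on $F|_K$ as $u^\flat$. Every $\sigma$ is self-dual. So the Peter--Weyl theorem gives, as in \cite{KO19},
\begin{equation}\label{eq:PW}
[\ker u:(j)]=[\ker u^\flat|_{(j)}:\sigma].
\end{equation}
Put
\[
H=\sqrt{-1}\,(E_{21}-E_{12}),\qquad J=\sqrt{-1}\,(E_{32}-E_{23}).
\]
On $(j)$, each of them has the eigenvalues $-j,-j+1,\dots,j$. In an eigenbasis of $H$, the matrix $J$ has the form required in Section \ref{sec:blocks}.

If $p=a+1$ is a positive integer, then
\begin{equation}\label{eq:rank1}
(X^p)^\flat=(\sqrt{-1})^{-p}S_p(H).
\end{equation}
Indeed, $S_p(H)v$ is a combination of $v,Xv,\dots,X^pv$ with leading coefficient $(\sqrt{-1})^p$. It vanishes in the $p$-dimensional quotient of the $\mathfrak{sl}(2)$-module generated by $v$, because $S_p$ is the characteristic polynomial of $H$ there. The same argument applies to $Y$ and $J$. The compact model of a composition is the product of the compact models.

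\subsection{The genuine representation}
Let $a+b=k-2$. Following \cite{MFF}, put
\[
u=\sum_{r=0}^k\binom kr(a+1)\ff r\,X^{k-r}Y^{k-r}[Y,X]^r.
\]
For $k=1$ this is $\frac12(XY+YX+s[X,Y])$, so our parameter $s$ agrees with that of \cite{KO25}.

\begin{lem}\label{lem:gen}
The vector $uv$ is singular. Let $j\in\frac12+\N$ and $T=S_k(J)$. In an eigenbasis of $H$ on $(j)$, the non-zero entries of $u^\flat$ are among
\[
u^\flat_{\mu'\mu}=(-1)^{k+t}2^k\left(\tfrac{a-\mu}2\right)\ff t\left(\tfrac{a+\mu}2\right)\ff{k-t}T_{\mu'\mu},\qquad\mu'=\mu+2t-k,\ 0\leq t\leq k.
\]
\end{lem}

\begin{proof}
Both assertions are polynomial in $a$. So we may assume that $p=a+1$ is an integer greater than $k$. Then $X^{p-k}u=Y^kX^p$, and $Y^kX^pv$ is singular. The element $E_{23}$ commutes with $X$. Also $[E_{12},X^{p-k}]$ kills $uv$, since $uv$ has weight $p-k-1$ under $E_{11}-E_{22}$. As $X$ acts injectively, $uv$ is singular.

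Now \eqref{eq:rank1} gives
\[
S_{p-k}(H)\,u^\flat=(-1)^kS_k(J)S_p(H).
\]
For half-integral $\mu'$ we have $S_{p-k}(\mu')\neq0$, and cancelling common factors gives
\[
\frac{S_p(\mu)}{S_{p-k}(\mu+2t-k)}=\prod_{l=0}^{k-t-1}(\mu+a-2l)\prod_{l=0}^{t-1}(\mu-a+2l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL3}(1)]
Only half-integral $j$ occur. For these, $S_p(H)$ and $S_p(J)$ are invertible for all $p$. So the first four families are injective.

The module $(j)$ is $\HH$-isotypic. The element $\exp(\pi(E_{21}-E_{12}))\in M$ has two distinct eigenvalues on $\HH$. Its eigenspaces in $(j)$ correspond to the two classes of $\mu$ modulo $2$. So \eqref{eq:PW} is the dimension of the kernel of $u^\flat$ on either class $C$. The signs in Lemma \ref{lem:gen} can be absorbed into the rows and columns. Thus Lemma \ref{lem:block} applies with $c=-a$ and $T$ invertible, once we check its assumption.

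If $a\notin\frac12+\Z$, then $C_+=C'_+=\emptyset$ and the kernel is zero. If $a\in\frac12+\Z$, that is, $s\in k+1+2\Z$, choose $C\subset a+2\Z$. Since $2a$ is odd, $C_y=C'_y=\emptyset$. The multiplicity is then $|C_x|-|C'_x|$, as stated. It is positive for large $j\in-a+2\Z$.
\end{proof}

\subsection{The remaining four families}

\begin{proof}[Proof of Theorem \ref{thm:SL3}(2)]
Let $j\in\N$. The element $\operatorname{diag}(-1,-1,1)$ acts on the $\mu$-eigenspace of $H$ by $(-1)^\mu$. The element $\operatorname{diag}(1,-1,-1)$ interchanges the eigenspaces for $\pm\mu$ and acts by $(-1)^j$ on the one for $0$. So the $\eps$-isotypic part $U_\eps$ of $(j)$ has an orthogonal basis $e_\mu$, $\mu\in\Sigma_j(\eps_1,\eps_2)$, with $H^2e_\mu=\mu^2e_\mu$. By symmetry it also has an eigenbasis of $J^2$ indexed by $\Sigma_j(\eps_2,\eps_1)$. With \eqref{eq:PW} and \eqref{eq:rank1}, this settles $X^p$ and $Y^q$.

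The compact model of $Y^kX^p$ is a multiple of $S_k(J)S_p(H)$. The operator $S_p(H)$ maps $U_\eps$ to $U_{\eps'}$, where $\eps'=(\eps_1,\eps_2+p)$. Its image is defined by the vanishing of the first $n'=n_j(p;\eps_1,\eps_2+p)$ coordinates in the basis $e_\mu$ of $U_{\eps'}$. The kernel of $S_k(J)$ in $U_{\eps'}$ is spanned by $n''=n_j(k;\eps_2+p,\eps_1)$ eigenvectors of $J^2$ with distinct eigenvalues.

In the basis $e_\mu$, the matrix $J^2$ is tridiagonal with non-zero off-diagonal entries. Hence an eigenvector can be scaled to have first coordinate $1$, and its $i$th coordinate is then a fixed polynomial of degree $i-1$ in the eigenvalue. By Vandermonde's determinant, the first $n'$ coordinates have rank $\min(n',n'')$ on the kernel. So the kernel of $S_k(J)$ meets the image of $S_p(H)$ in dimension $\max(0,n''-n')$. Adding $\dim\ker S_p(H)|_{U_\eps}$ gives the formula. The case $X^kY^q$ is symmetric.
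\end{proof}

\section{Composition factors of $\cS(a,b;\eps)$}\label{sec:length}

This section proves Theorem \ref{thm:length}. Here $m\geq4$, $\fg=\mathfrak{gl}(m,\C)$, and all modules are $(\fg,O(m))$-modules. The symbol $\times$ denotes normalized parabolic induction, and $1_n$ is the trivial character of $GL(n,\R)$.

\subsection{Comparison with the Grassmannian}
We use the following results of Howe and Lee \cite{HL}, in the form given by Gourevitch \cite{Gou}.

\begin{fact}\label{fact:HL}
\begin{enumerate}
\item The module $\sgn^e|\cdot|^t\times1_{n-1}$ is reducible if and only if $\pm t\in\frac n2+e+2\N$ for one choice of sign. When irreducible, it is isomorphic to $1_{n-1}\times\sgn^e|\cdot|^t$.
\item Let $\chi=\sgn(\det)^e|\det|^t$ on $GL(2,\R)$. The module $\chi\times1_{m-2}$ is reducible if and only if $\pm t\in\frac m2+\N$, or $\pm t=\frac m2-1$ and $e=0$. Its length is then two.
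\end{enumerate}
\end{fact}

Apart from the length, this is \cite[Thm.~1.1, Cor.~1.3]{Gou}. For the length, the constituents have distinct ranks in $\{0,1,2\}$ by \cite[Thm.~1.2]{Gou}. Suppose that there are three. Then one is finite-dimensional, so $\pm t\in\frac m2+e+2\N$ by \cite[Cor.~2.8, Lem.~4.1]{Gou}. The other two make the derivative $\sgn^e|\cdot|^t\times1_{m-3}$ reducible \cite[Prop.~2.9]{Gou}. This contradicts (1).

\begin{prop}\label{prop:Gr}
Let $\eps$ be resonant, and consider the $GL(2,\R)$-module
\[
F_s=\operatorname{Sym}^{k-1}(\C^2)^*\otimes\sgn(\det)^{\eps_2}|\det|^{(s+k-1)/2}.
\]
For every $s\in\C$, the modules $\cS(a,b;\eps)$ and $F_s\times1_{m-2}$ have the same composition factors, with multiplicities.
\end{prop}

\begin{proof}
By Fact \ref{fact:St}, the multiplicity of $V_\lambda$ in $F_s\times1_{m-2}$ is $\dim\Hom_{O(2)}(F_\lambda,F_s)$. This is zero unless $d\equiv k-1$. In that case put $n=\min(d,k-1)$. The dimension is $(n+1)/2$ for odd $n$. For even $n$ it is $n/2+1$ if $\lambda_2\equiv\eps_2$, and $n/2$ otherwise. These are the multiplicities in Theorem \ref{thm:main}(1).

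We have $I(a,b;\eps)=\chi_1\times1_{m-2}\times\chi_2$, where
\[
\chi_1=\sgn^{\eps_1}|\cdot|^{(s-k)/2},\qquad\chi_2=\sgn^{\eps_2}|\cdot|^{(s+k)/2}.
\]
First let $s\in\sqrt{-1}\,\R\setminus\{0\}$. By Fact \ref{fact:HL}(1), $I(a,b;\eps)\simeq\chi_1\times\chi_2\times1_{m-2}$. By resonance, $\chi_1\times\chi_2$ contains $F_s$, and the quotient $\delta$ is a unitary relative discrete series. For $GL(m,\R)$, parabolic induction takes irreducible unitary representations to irreducible ones \cite{Vogan}. So $\delta\times1_{m-2}$ is irreducible. Its $O(m)$-multiplicities are unbounded, while those of $\cS(a,b;\eps)$ are at most $k$. Hence $\cS(a,b;\eps)$ maps to zero in $\delta\times1_{m-2}$. It thus lies in $F_s\times1_{m-2}$, and equals it by the multiplicity count.

In the compact picture, $\square^{(k)}_s$ and the action of $\fg$ depend polynomially on $s$. By Theorem \ref{thm:main}(1), the kernel has constant dimension on each isotypic component, so it is a holomorphic subbundle over the $s$-plane. The trace of any element of the Hecke algebra of $(\fg,O(m))$ is therefore entire in $s$ on both families. The traces agree for imaginary $s\neq0$, and hence for all $s$. They determine the composition factors.
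\end{proof}

\subsection{Changing the order}
The next lemma is an explicit form of the Jantzen--Zuckerman translation principle. It uses the analogues of the operators $D$ of conformal and CR geometry \cite{GG}. On $I(a,b;\eps)$, for arbitrary $a$ and $b$, put
\[
D_j=(m+a+b-2)\partial_{x_j}-y_j\Delta,\qquad D'_j=(m+a+b-2)\partial_{y_j}-x_j\Delta.
\]
The operators $e_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i}$ span the action of $\fg$. Expanding and using Euler's relations, we find on $\Xi$
\begin{equation}\label{eq:xD}
x_iD_j=\sum_le_{il}e_{lj}+(b-1)e_{ij}-b\,\delta_{ij}.
\end{equation}
In particular $D_j$ does not depend on the extension off $\Xi$. The same holds for $D'_j$ by symmetry. If $U$ is a submodule, so are $DU=\sum_jD_jU$ and $xU=\sum_ix_iU$, and likewise $D'U$ and $yU$.

\begin{lem}\label{lem:trans}
Let $k\geq2$, $\cS=\cS(a,b;\eps)$ and $\cS'=\cS(a-1,b;\eps+(1,0))$. Then $D\cS\subset\cS'$ and $x\cS'\subset\cS$, and $xDU\subset U$ for every submodule $U\subset\cS$. If $a\notin\{0,2-m\}$, then $U\mapsto DU$ is an isomorphism from the submodule lattice of $\cS$ to that of $\cS'$. The same holds with $x$ and $y$ interchanged.
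\end{lem}

\begin{proof}
From $[\Delta,y_j]=\partial_{x_j}$ and $[\Delta,x_i]=\partial_{y_i}$ we get
\[
\square^{(k-1)}D_j=-y_j\square^{(k)},\qquad\square^{(k)}x_i=-D'_i\square^{(k-1)}.
\]
This gives the first two inclusions. On $\cS'$ we have $D_jx_i=x_iD_j+e_{ij}+(k-1)\delta_{ij}$. By \eqref{eq:xD}, both $x_iD_j$ and $D_jx_i$ therefore act through $\cU(\fg)$. So $xDU\subset U$ for $U\subset\cS$, and $DxU'\subset U'$ for $U'\subset\cS'$. Finally,
\[
\sum_ix_iD_i=(k-1)a\quad\text{on }\cS,\qquad\sum_iD_ix_i=k(a+m-2)\quad\text{on }\cS'.
\]
If both scalars are non-zero, both inclusions are equalities.
\end{proof}

\subsection{The length formula}
Call a module a \emph{ladder} if, for some $l_0$ and $c$, its $O(m)$-types are the $V_{(l,c)}$ with $l\in l_0+2\N$, each occurring once. The action of $\fg$ changes $l$ by at most $2$. So the types of each composition factor form an interval, and a ladder has exactly one infinite-dimensional composition factor.

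\begin{proof}[Proof of Theorem \ref{thm:length}]
For $m\geq5$ the $V_\lambda$ remain irreducible and inequivalent under $SO(m)$. So every $(\fg,SO(m))$-submodule is $O(m)$-stable, which gives the last assertion. We prove the formula by induction on $k$.

\emph{Case 1: $k=1$.} If $\eps$ is resonant, apply Proposition \ref{prop:Gr} and Fact \ref{fact:HL}(2) with $t=s/2=-(a+\frac m2-1)=b+\frac m2-1$.

Suppose that $\eps$ is not resonant. By Corollary \ref{cor:k1} and symmetry, we may assume that $a\in\eps_1+2\N$, and we must prove irreducibility. If $a\geq2$, Lemma \ref{lem:trans} identifies the submodule lattices at $(a,b)$, $(a,b+1)$ and $(a-1,b+1)$. So we may assume that $a\in\{0,1\}$. Then $\cS$ is a ladder without $SO(m)$-invariant vectors. By \eqref{eq:inf}, its infinitesimal character is singular if $a=0$, and is that of a one-dimensional module if $a=1$. So it has no finite-dimensional factor and is irreducible.

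\emph{Case 2: $k\geq2$ and $(a,b)\neq(0,0)$.} Since $a+b\geq3-m$, one of $a,b$ lies outside $\{0,2-m\}$, say $a$. Lemma \ref{lem:trans} lowers $a$ and $k$ by one and changes $\eps_1$. This preserves resonance. It preserves $A$ because $a\neq0$. It preserves $B$ because $b-k=1-m-a\neq-1$. The induction hypothesis now applies.

\emph{Case 3: $a=b=0$ and $k=m-1$.} Let $\cS_x$ and $\cS_y$ be the submodules of functions of $x$ alone and of $y$ alone, and put $\cS_0=\cS_x+\cS_y$. Each of $\cS_x,\cS_y$ is zero or a ladder, and the infinitesimal character is that of the trivial module. Their only possible finite-dimensional factor is therefore the constants. It follows that $\cS_0$ has length $(1+A)(1+B)-1$. If $\eps$ is not resonant, then $\cS=\cS_0$ by Theorem \ref{thm:main}(2), and we are done.

Let $\eps$ be resonant. It remains to show that $\cS/\cS_0$ is irreducible. Call a module \emph{small} if $\lambda_2$ is bounded on its types. The module $\cS_0$ is small and $\cS$ is not. Also $\cS/\cS_0$ has no $SO(m)$-invariant vectors, so $\fg$ acts non-trivially on each of its non-zero subquotients.

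Let $\cS'$ and $\cS''$ be the solution spaces at $(-1,0)$ and $(0,-1)$ given by Lemma \ref{lem:trans}. Let $\cS'_x\subset\cS'$ consist of the functions of $x$ alone, and $\cS''_y\subset\cS''$ of the functions of $y$ alone. By induction, $\cS'$ has length two if $\cS'_x\neq0$ and length one otherwise. So $\cS'/\cS'_x$ is irreducible and not small. The same is true of $\cS''/\cS''_y$.

For $\zeta\perp y$, the operator $\sum_j\zeta_jD_j$ is $k-1$ times the derivative in $x$ along $\zeta$. So the joint kernel of the $D_j$ in $\cS$ is $\cS_y$. Tensoring with $\C^m$ changes $\lambda_2$ by at most one. Hence a submodule $U\subset\cS$ is small if and only if $DU$ is small, and likewise for $D'U$. We also have the identity
\begin{equation}\label{eq:eij}
(k-1)e_{ij}=x_iD_j-y_jD'_i.
\end{equation}

Now let $\cS_0\subset U\subset\cS$. If $U$ is small, then $DU\subset\cS'_x$ and $D'U\subset\cS''_y$. By \eqref{eq:eij}, $\fg U\subset\cS_0$, and so $U=\cS_0$. If $U$ is not small, then $DU+\cS'_x=\cS'$. Hence $x\cS'\subset xDU+\cS_x\subset U$, and similarly $y\cS''\subset U$. By \eqref{eq:eij}, $\fg\cS\subset U$, and so $U=\cS$.
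\end{proof}

\section{Appendix: the groups $SU(m_1,m_2)$}

The question in \cite{KO25} is posed for these real forms as well. Here the induced representations are multiplicity-free and well understood \cite{HT}, and we include the short computation only for completeness.

Let $m_1\geq m_2\geq1$ and $m_1+m_2=m$. On $\C^{m_1}\times\C^{m_2}$ take
\[
Q=|z'|^2-|z''|^2,\qquad\Delta=\partial_{z'}\cdot\partial_{\bar z'}-\partial_{z''}\cdot\partial_{\bar z''}.
\]
Identity \eqref{eq:comm} still holds. So, for $a+b=k+1-m$ and $a-b\in\Z$, the operator $\Delta^k$ acts on the functions on the cone $Q=0$ with $f(tz)=t^a\bar t^bf(z)$.

The $K$-types are spanned by the functions $|z'|^{2\gamma}h'(z')h''(z'')$. Here $h'$ and $h''$ are harmonic of bidegrees $(i,j)$ and $(i',j')$, with $i-j+i'-j'=a-b$. For $m_2=1$ one may pass to the universal cover and allow any $a-b\in\C$, taking $h''=(z'')^{i'}$ with $i'\in\C$ and $j'=0$.

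Put $\mu=i+j+m_1-1$ and $\nu=i'+j'+m_2-1$, so that $2\gamma=k-1-\mu-\nu$. Then $\Delta^k$ lowers $\gamma$ by $k$ and multiplies by
\[
\gamma\ff k(\gamma+\mu)\ff k=(-4)^{-k}S_k(\mu+\nu)\,S_k(\mu-\nu).
\]
The kernel is therefore the sum of those $K$-types for which $\mu+\nu$ or $\mu-\nu$ lies in $\{k-1,k-3,\dots,1-k\}$.

\end{document}
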